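\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,cite,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\e}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\title{\bf Off-shell closure in brane mechanics\\ and the basic polycurvature class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The interaction coefficients of twisted R-Poisson sigma models have been identified with the polytorsion and basic polycurvature of an auxiliary connection. We determine when the interactions that make the gauge algebra open are intrinsic to the model. In every dimension $n+1\ge4$ we describe all covariant choices of gauge generators and give a necessary and sufficient condition for one of them to close off shell. A cohomology class represented by the basic polycurvature is one obstruction, but not the only one. Near a point with compact semisimple isotropy, closure is possible precisely when the flux is equivalent to a constant linear combination of Chern-Simons forms or of products of two of them. We also solve the problem near regular points and on symplectic targets, and we find a Wess-Zumino term whose obstruction is purely global. In addition, the gapped almost Lie $n$-algebroid of a twisted R-Poisson manifold is shown to be a genuine one.
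\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The gauge transformations of a field theory are not fixed by its action. One may add to them trivial transformations, which vanish on shell, and this changes their commutators. In the BV formalism the part of a commutator that is proportional to the field equations becomes a vertex quadratic in antifields \cite{HT}. Such a vertex may belong to the theory itself, or only to the chosen generators.

For topological sigma models these vertices have a geometric meaning. They are governed by the basic curvature of a connection for the twisted Poisson sigma model \cite{IS} and for twisted Courant sigma models \cite{CIJ}; see \cite{IkedaReview} for a recent review. Twisted R-Poisson sigma models \cite{Ch} and their Lie algebroid versions \cite{Ikeda} exist in every dimension $n+1$, and their gauge algebra contains products of field equations \cite{CIS}. Chatzistavrakidis, Kod\v{z}oman and \v{S}koda \cite{CKS} identified their interaction coefficients with tensors on a gapped almost Lie $n$-algebroid, notably the polytorsion and the basic polycurvature. These tensors depend on an auxiliary connection, and a connection is only part of the freedom in the generators. The identification therefore leaves a question unanswered: \emph{which twisted R-Poisson sigma models have an intrinsically open gauge algebra?}

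In this paper we strengthen the identification of \cite{CKS} to an exact criterion that answers this question. We obtain a covariant formula for the gauge algebra, to all orders in the field equations, in which the basic polycurvature is one component. Theorem \ref{main} states necessary and sufficient conditions on the target space for the algebra to close, and Theorem \ref{class} extracts from them a cohomology class represented by the basic polycurvature. We then solve the conditions for several classes of Poisson manifolds. The principal case is Theorem \ref{ss}. Near a point with compact semisimple isotropy, the fluxes that permit closure are the Chern-Simons terms in odd dimensions and the sums of products of two Chern-Simons terms in even dimensions.

Part of the problem has been understood before. For scalars and 1-forms alone, off-shell closure amounts to the vanishing of the basic curvature, as shown by Mayer and Strobl \cite{MS} following \cite{BKS}; see also \cite{GS,CW}. This is the first of our three conditions. For higher forms, the idea of controlling closure through the way the potentials enter the Bianchi identities comes from the theory of adjustments \cite{SS,GST}. The closest result known to us is the no-go theorem of \cite{GRSW} for adjustments of minimal cyclic $L_\infty$ algebras. An adjustment also constrains the gauge-for-gauge transformations off shell. We require only that the gauge transformations of the fields close, and this has a nontrivial set of solutions. The description of the action by a closed element of a Weil algebra is taken from \cite{KS,BGS}.

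Throughout we keep the field content fixed and use generators that are covariant on the world volume. In dimensions $n+1\ge4$ there is no further assumption. In three dimensions the results apply to the subclass of generators specified in Remark \ref{n2}.

Section \ref{sec2} presents the models and defines the problem. Section \ref{sec3} recovers the polytorsion and proves the mixed Jacobi identity for the twisted multibracket. In Section \ref{sec4} we describe all generating sets and compute the gauge algebra, and in Section \ref{sec5} we prove the criterion. The basic polycurvature class is the subject of Section \ref{sec6}. Section \ref{sec7} contains the classification results and Section \ref{sec8} our conclusions.

\section{Brane mechanics \& its gauge generators}\label{sec2}

\subsection{The sigma model and its Bianchi identities}\label{sec21}

Let $E\to M$ be a Lie algebroid with anchor $\rho_a^\mu$ and structure functions $C^a_{bc}$, and let $n\ge2$. The fields on an $(n+1)$-dimensional world volume $\Sigma$ are a map $X:\Sigma\to M$ and forms $A^a,Y_a,Z_\mu$ of degrees $1,n-1,n$. Wedge products are implicit and commutators are graded. We view sections of $\wedge E^\ast$ as polynomials in $A$. The Lie algebroid differential is then $QX^\mu=\rho^\mu_aA^a$, $QA^a=-\frac12C^a_{bc}A^bA^c$.

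Given a connection $\nabla_\mu e_b=\omega^a_{\mu b}e_a$ on $E$, define
\be
F^\mu=\dd X^\mu-\rho^\mu_aA^a\,,\qquad
G^a=\dd A^a+\tfrac12C^a_{bc}A^bA^c+\omega^a_{\mu b}F^\mu A^b\,.
\ee
The fluxes are a section $R$ of $\wedge^{n+1}E^\ast$ and a closed $(n+2)$-form $H$ on $M$, subject to
\be\label{compat}
QR+\rho^\ast H=0\,.
\ee
The action is \cite{Ch,Ikeda}
\be\label{action}
S_{\rm cl}=\int_\Sigma\big(Z_\mu F^\mu+Y_aG^a+R\big)+\int_{\Sigma_{n+2}}X^\ast H\,,\qquad \partial\Sigma_{n+2}=\Sigma\,.
\ee
A change of $\nabla$ is absorbed by a redefinition of $Z$. For the cotangent Lie algebroid of a Poisson manifold $(M,\Pi)$, where $\rho(\dd x^\mu)=\Pi^{\mu\nu}\partial_\nu$, this is the twisted R-Poisson sigma model. Our signs are those of \cite{Ikeda}. Comparisons with \cite{CKS} are made up to the signs of $Y$ and $H$ and up to overall normalisations.

The Weil algebra $W$ consists of the polynomials in $\dd X,A,\dd A$ with coefficients in $C^\infty(M)$. Locally it is freely generated by $A,F,G$. We write $\iota_a=\partial/\partial A^a$ at fixed $F,G$, and $\iota_e=e^a\iota_a$ for $e\in\Gamma(E)$. The ideal $I$ generated by $F,G$ is preserved by $\dd$, and $W/I=(\Gamma(\wedge E^\ast),Q)$. For $\alpha\in\Gamma(\wedge E^\ast)$ one has
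\be\label{dalpha}
\dd\alpha=Q\alpha+F^\mu\nabla_\mu\alpha+G^a\iota_a\alpha\,.
\ee

Recall the basic connections and the basic curvature \cite{Blaom,AC}:
\begin{gather}
\overline\nabla_ev=\rho(\nabla_ve)+[\rho(e),v]\,,\qquad
\overline\nabla_ee'=\nabla_{\rho(e')}e+[e,e']\,,\\
S^\nabla(e,e')v=\nabla_v[e,e']-[\nabla_ve,e']-[e,\nabla_ve']
-\nabla_{\overline\nabla_{e'}v}e+\nabla_{\overline\nabla_ev}e'\,.
\end{gather}
The connection coefficients are $\bar\Gamma^\mu_{b\nu}=\rho^\mu_a\omega^a_{\nu b}-\partial_\nu\rho^\mu_b$ and $\bar\omega^a_{bc}=C^a_{bc}+\rho^\mu_c\omega^a_{\mu b}$. Both basic connections are flat when $S^\nabla=0$. With $\mc R$ the curvature of $\nabla$, the Bianchi identities read
\begin{align}
\dd F^\mu&=-\bar\Gamma^\mu_{b\nu}A^bF^\nu-\rho^\mu_aG^a\,,\label{B1}\\
\dd G^a&=-\bar\omega^a_{bc}A^bG^c-\omega^a_{\mu c}F^\mu G^c
+\tfrac12\mc R^a{}_{b\mu\nu}A^bF^\mu F^\nu+\tfrac12S^a_{bc\mu}A^bA^cF^\mu\,.\label{B2}
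\end{align}

Let $\widetilde W$ be obtained from $W$ by adjoining $Y,Z,\dd Y,\dd Z$. We call an expression \emph{covariant} if it lies in $\widetilde W$, with gauge parameters and their exterior derivatives adjoined when needed. The action is encoded in the closed elements
\be
\Phi=\dd R+H\in W\,,\qquad \Omega=\dd\big(Z_\mu F^\mu+Y_aG^a\big)+\Phi\in\widetilde W\,.
\ee
Condition \eqref{compat} says that $\Phi\in I$.

A covariant expression of degree at most $n+1$ that vanishes on all field configurations is zero in the free algebra. To see this, choose a monomial and assign to its factors decomposable forms in disjoint sets of world volume directions. Give each generator the sum of the forms assigned to it. The coefficient of the product of all these forms then isolates the chosen monomial. We may therefore compare coefficients in all identities below.

\subsection{Generating sets and off-shell closure}\label{sec22}

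Denote the fields by $\phi^\alpha=(X,A,Y,Z)$ and the gauge parameters by $\xi^\alpha=(0,\e,\chi,\psi)$, where $\e,\chi,\psi$ have degrees $0,n-2,n-1$.

\begin{defn}\label{gen}
A \textbf{generating set} is a family of symmetries of \eqref{action} that in each chart has the form
\be\label{genform}
\delta\phi^\alpha=\dd\xi^\alpha+\xi^\beta v_\beta^\alpha\,,\qquad v^\alpha_\beta\in\widetilde W\,.
\ee
It is \textbf{closed} if $[\delta_1,\delta_2]$ is again a member of the family, with covariant parameters that are bilinear in those of $\delta_1$ and $\delta_2$. The model is \textbf{closable} if it has a closed generating set.
\end{defn}

The transformations of \cite{Ch,CKS} are of this form. So is any covariant modification of them by trivial transformations, after an invertible algebraic redefinition of the parameters. The parameters of the commutator may contain fields and derivatives of $\xi_1,\xi_2$. In BV language, closability means that the vertices with two ghosts and two antifields of classical fields can be removed.

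Define a derivation $\iota$ of degree $-1$ by $\iota\phi^\alpha=\xi^\alpha$, $\iota\,\dd\phi^\alpha=\xi^\beta v_\beta^\alpha$ and $\iota\xi=\iota\,\dd\xi=0$. Then $\delta=[\dd,\iota]$. Under a change of chart or a covariant field redefinition $\phi\to\phi'$ the form \eqref{genform} is preserved, with parameters $\iota\phi'$. This is how the local families are required to patch. The variation of the action is $\int_\Sigma\iota\Omega$. Its integrand contains no derivatives of the parameters, so $\delta$ is a symmetry if and only if
\be\label{inv}
\iota\Omega=0\,.
\ee

\section{Polytorsion \& twisted multibrackets}\label{sec3}

Expanding $\Phi$ to first order in the field strengths gives
\be\label{T}
\Phi=F^\mu\mc T_\mu+G^a\iota_aR\mod I^2\,,\qquad
\mc T_\mu=\nabla_\mu R+\rho^\ast(\iota_{\partial_\mu}H)\,.
\ee
For $E=T^\ast M$ with a torsion-free connection, the two coefficients are the polytorsion and the higher anchor of \cite{CKS}. The fact that $\Phi$ is closed has a consequence for the underlying algebroid. It is stated in \cite{CKS} that the twisted higher Koszul bracket $b^H_{n+1}$ violates the mixed Jacobi identity with the binary Koszul bracket, so that only an almost structure results. When that identity is taken in its usual $L_\infty$ form, as a sum over unshuffles, there is no violation.

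\begin{prop}\label{genuine}
The cotangent bundle of a twisted R-Poisson manifold, with the Koszul bracket and the twisted $(n+1)$-ary Koszul bracket, is a genuine gapped Lie $n$-algebroid.
\end{prop}

\begin{proof}
Skew $(n+1)$-ary brackets on $\Gamma(E)$ obeying a Leibniz rule correspond to derivations $V$ of degree $n$ of $\Gamma(\wedge E^\ast)$. Under this correspondence the mixed Jacobi identity becomes $[Q,V]=0$ \cite{CM}. The untwisted bracket corresponds to the Hamiltonian vector field of $R$ on $T^\ast[1]M$ \cite{KV}. The twist adds $\rho^\ast(\iota_{\partial_\mu}H)$ to its structure functions $\partial_\mu R$. Hence, in a coordinate frame with $\omega=0$ and with $r^\mu=\partial R/\partial A_\mu$,
\be
VX^\mu=(-1)^nr^\mu\,,\qquad VA_\mu=-\mc T_\mu\,.
\ee
Using $QX^\nu=\Pi^{\mu\nu}A_\mu$ and $QA_\nu=-\frac12\partial_\nu\Pi^{\alpha\beta}A_\alpha A_\beta$, we find
\begin{align}
(-1)^n[Q,V]X^\sigma&=Qr^\sigma+\partial_\mu\Pi^{\sigma\beta}A_\beta r^\mu-\Pi^{\sigma\mu}\mc T_\mu\,,\\
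[Q,V]A_\nu&=-Q\mc T_\nu+\tfrac12\partial_\nu\partial_\mu\Pi^{\alpha\beta}A_\alpha A_\beta r^\mu
-\partial_\nu\Pi^{\sigma\mu}A_\sigma\mc T_\mu\,.
\end{align}
By \eqref{B1}, \eqref{B2} and \eqref{T}, the right hand sides are the coefficients of $G_\sigma$ and $F^\nu$ in $\dd\Phi$ modulo $I^2$. They vanish because $\dd\Phi=0$.
\end{proof}

\section{Lifts of the differential \& the gauge algebra}\label{sec4}

Introduce symbols $f^\mu,g^a$ of degrees $1,2$ that transform like $F^\mu,G^a$, and let $\mc C$ be the $W$-module they span. Let $\pi:\mc C\to I$ be the $W$-linear surjection $f^\mu\mapsto F^\mu$, $g^a\mapsto G^a$. It induces an isomorphism $\mc C/I\mc C\cong I/I^2$. In particular $\ker\pi\subset I\mc C$. In a local frame we let $\dd,\iota,\delta$ annihilate $f,g$. After extending the coefficients, we can write
\be
p=Z_\mu f^\mu+Y_ag^a\,,\qquad \lambda=\iota p=\psi_\mu f^\mu+\chi_ag^a\,.
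\ee

\begin{defn}
A \textbf{lift} is an operator $\DD$ of degree $1$ on $\mc C$ such that $\pi\DD=\dd\pi$ and $\DD(wc)=\dd w\,c+(-1)^{|w|}w\,\DD c$ for $w\in W$, $c\in\mc C$.
\end{defn}

Thus a lift is a way of writing the Bianchi identities. From \eqref{B1} and \eqref{B2}, the general lift is
\begin{align}
\DD f^\mu&=-\big(\bar\Gamma^\mu_{b\nu}A^b+\gamma^\mu_{\kappa\nu}F^\kappa\big)f^\nu-\rho^\mu_ag^a\,,\label{D1}\\
\DD g^a&=-\big(\bar\omega^a_{bc}A^b+\omega^a_{\mu c}F^\mu\big)g^c+t^a_{\mu c}\big(G^cf^\mu-F^\mu g^c\big)\nonumber\\
&\quad+\big(\tfrac12S^a_{bc\nu}A^bA^c+K^a_{b\kappa\nu}A^bF^\kappa+L^a_{\mu\kappa\nu}F^\mu F^\kappa\big)f^\nu\,.\label{D2}
\end{align}
Here $\gamma$ is a torsion-free affine connection on $M$, and $t,K,L$ are tensors subject only to $K^a_{b\kappa\nu}-K^a_{b\nu\kappa}=\mc R^a{}_{b\kappa\nu}$ and $L^a_{[\mu\kappa\nu]}=0$. In particular lifts exist. In a frame we write $\DD=\dd+\Theta$, with $\Theta$ graded $W$-linear. Note that $\Theta$ is at most linear in $A$ when $S^\nabla=0$.

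The curvature $\DD^2$ is $W$-linear, and its image
\be
\mc N=\DD^2\mc C\subset\ker\pi
\ee
is a $\DD$-invariant submodule with no nonzero elements of degree less than $3$. Modulo $I$ a lift squares to zero. There it is the coadjoint representation up to homotopy of \cite{AC}, so a lift is an off-shell extension of that representation.

\begin{prop}\label{normal}
Let $n\ge3$. For every generating set there are a connection $\nabla$ and a lift $\DD$ such that
\be\label{nf}
\iota F=\iota G=0\,,\qquad \iota\,\DD p=b_\e\,p+\tau_\e\,,\qquad \pi\tau_\e=-\iota_\e\Phi\,.
\ee
Here $\tau_\e=\e^a\tau_a$ with $\tau_a\in\mc C$, and $b_\e=\e^ab_a$ with $b_a$ a $W$-linear endomorphism of $\mc C$ of degree $0$.
\end{prop}

\begin{proof}
Choose any connection and any lift $\DD_0$. Write $\DD_0p=P_\mu f^\mu+P_ag^a$ and use $P_\mu,P_a$ as generators in place of $\dd Z_\mu,\dd Y_a$. They have degrees $n+1$ and $n$, and $\Omega=P_\mu F^\mu+P_aG^a+\Phi$. Since $\iota F$ and $\iota G$ have degree at most $1$, they contain none of $Y,Z,P_a,P_\mu$.

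The only term of \eqref{inv} that contains $P_\mu$ is $\pm P_\mu\,\iota F^\mu$. Hence $\iota F=0$. The term $\pm P_a\,\iota G^a$ can cancel only against $(\iota P_\mu)F^\mu$. Hence $\iota G^a=s^a_{\mu b}F^\mu\e^b$ for a tensor $s$. Replacing $\omega$ by $\omega+s$ gives $\iota G=0$.

Start again with this connection. Now $\iota$ commutes with $\pi$, and \eqref{inv} reads $\pi(\iota\DD_0p)=-\iota_\e\Phi$. By degree, $\iota\DD_0p$ is a sum $B\lambda+b_\e p+\tau_\e$, with $B$ a graded $W$-linear operator of degree $1$, plus possible terms $\e P_af^\mu$ and, for $n=3$, $\chi Yf^\mu$. The images of these last terms under $\pi$ cannot cancel, so they are absent. The remaining terms give $\pi B=0$ and $\pi\tau_\e=-\iota_\e\Phi$. Therefore $\DD=\DD_0+B$ is a lift. Since $\iota Bp=[\iota,B]p-B\lambda$, it satisfies \eqref{nf} with a new $b_\e$.
\end{proof}

\begin{rmk}\label{n2}
For $n=2$ the fields $A$ and $Y$ have equal degrees, and there are further generating sets that mix them. In this dimension we consider from now on only generating sets of the form \eqref{nf}.
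\end{rmk}

Conversely, choose $\nabla$, $\DD$ and an element $\varphi\in\mc C$ with $\pi\varphi=\Phi$, and set $P=\DD p+\varphi$. Then $\Omega=\pi P$, and the field equations are $F=G=P=0$. The rule $\iota F=\iota G=\iota P=0$ solves \eqref{inv}. We call the resulting generating set \emph{adapted}. Explicitly,
\be\label{adapted}
\begin{gathered}
\delta X^\mu=\rho^\mu_a\e^a\,,\qquad
\delta A^a=\dd\e^a+C^a_{bc}A^b\e^c+\omega^a_{\mu b}F^\mu\e^b\,,\\
\delta p=\DD\lambda-[\iota_\e,\Theta]p-\iota_\e\varphi\,.
\end{gathered}
\ee
Since $\iota$ preserves the ideal of the field equations, these agree on shell with the usual gauge transformations.

We turn to commutators. For any generating set of the form \eqref{nf}, put $J=[\delta_1,\iota_2]$, so that $[\delta_1,\delta_2]=[\dd,J]$. Let $\iota_{12}$ and $\delta_{12}$ have the parameters
\be
\e^a_{12}=JA^a=C^a_{bc}\e_1^b\e_2^c\,,\qquad\lambda_{12}=Jp\,.
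\ee
The derivation $O=J-\iota_{12}$ annihilates the fields. Therefore the defect $\mc E=[\delta_1,\delta_2]-\delta_{12}=[\dd,O]$ is given by $\mc E\phi=O\,\dd\phi$. If a generator $w$ is annihilated by $\iota$ for all parameters, then $Ow=-\iota_2\iota_1\dd w$. Applying this to \eqref{B1} and \eqref{B2} gives
\be\label{EA}
\mc EX^\mu=OF^\mu=0\,,\qquad \mc EA^a=OG^a=-S^a_{bc\mu}\e_1^b\e_2^cF^\mu\,.
\ee
For an adapted set $\iota_1$ and $\iota_2$ anticommute, and the same rule applies to $P$. From $\dd p=P-\Theta p-\varphi$ and $\DD P=\DD^2p+\DD\varphi$ we obtain
\be\label{Ep}
\mc Ep=\iota_1\iota_2\big(\DD^2p+\DD\varphi\big)-\iota_1\iota_2\Theta P-O(\Theta p+\varphi)\,.
\ee
The last two terms are proportional to $S^\nabla$. Equations \eqref{EA} and \eqref{Ep} give the complete gauge algebra in any dimension, including all products of field equations.

\section{A criterion for off-shell closure}\label{sec5}

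A nonzero defect does not imply that the algebra is open. The generators are reducible, and $\DD^2\sigma$ is itself the gauge transformation of $p$ with parameter $\lambda=\DD\sigma$. The next theorem shows that this is the only further freedom, and that it suffices to consider adapted sets.

\begin{thm}\label{main}
The model \eqref{action} is closable if and only if there are a connection $\nabla$, a lift $\DD$ and an element $\varphi\in\mc C$ with $\pi\varphi=\Phi$ such that, for all $e,e'\in\Gamma(E)$,
\be
\mathrm{(i)}\ \ S^\nabla=0\,,\qquad
\mathrm{(ii)}\ \ \iota_e\mc N\subset\mc N\,,\qquad
\mathrm{(iii)}\ \ \iota_e\iota_{e'}\DD\varphi\in\mc N\,.
\ee
In that case the transformations \eqref{adapted} close off shell.
\end{thm}

\begin{proof}
Let $\widetilde{\mc N}$ be the image of $\DD^2$ after the remaining fields and the parameters have been adjoined. An expression lies in $\widetilde{\mc N}$ exactly when its coefficients with respect to the adjoined generators lie in $\mc N$. Membership in $\mc N$ can be checked locally, by a partition of unity.

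If (i)--(iii) hold, then \eqref{EA} vanishes and \eqref{Ep} lies in $\widetilde{\mc N}$, say $\mc Ep=\DD^2\sigma$. The commutator is then the transformation with parameters $\e_{12}$ and $\lambda_{12}+\DD\sigma$.

Conversely, consider a closed generating set in the form \eqref{nf}. Its defect is a gauge transformation with bilinear parameters $\e'$ and $\sigma$. By \eqref{EA}, $\mc EA$ contains no derivatives of parameters. This forces $\e'=0$, and then (i) follows. Consequently $O$ annihilates $W$, and $\mc Ep=O\DD p=\DD\sigma$.

Put $u_k=\iota_k\DD p=b_{\e_k}p+\tau_{\e_k}$ and $\Delta_k=[\DD,\iota_k]=\delta_k+[\Theta,\iota_k]$. Since $\Theta$ is at most linear in $A$, we have $J=[\Delta_1,\iota_2]$. Thus
\be
O\DD p=\Delta_1u_2-\iota_2\DD u_1+\iota_1\iota_2\DD^2p-u_{12}\,.
\ee
Dropping the terms $\DD\iota_1u_2$ and $\DD\iota_2u_1$, we see that
\be\label{E0}
\mc E^0=\iota_1\DD u_2-\Delta_2u_1+\iota_1\iota_2\DD^2p-u_{12}
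\ee
is also in the image of $\DD$. It contains no $\dd\xi_1$. Any expression linear in $\xi_1,\dd\xi_1$ can be written as $\sigma'+\DD\sigma''$ with $\sigma',\sigma''$ linear in $\xi_1$ alone. Hence $\mc E^0=\DD\sigma'+\DD^2\sigma''$. The terms with $\dd\xi_1$ give $\sigma'=0$, and so
\be\label{EN}
\mc E^0\in\widetilde{\mc N}\,.
\ee

First take $\lambda_1=0$ and $\e_2=0$. Then $\mc E^0=[\iota_{\e_1},\DD^2]\lambda_2-b_{\e_1}\DD\lambda_2$. The components of $\lambda_2$ and $\DD\lambda_2$ are independent generators, so each term lies in $\widetilde{\mc N}$. The first term gives (ii). The second gives $b=0$, because $b_af$ and $b_ag$ have degree less than $3$.

Next take $\lambda_1=\lambda_2=0$. The part of $\mc E^0$ containing $\dd\e_2$ is $-\e_1^a\dd\e_2^b(\iota_a\tau_b+\iota_b\tau_a)$. Thus
\be
\iota_a\tau_b+\iota_b\tau_a\in\mc N\,.
\ee
The operator $N=A^a\iota_a$ counts the degree in $A$. By (ii) it preserves $\mc N$, so $\mc N$ is graded by this degree. Modulo $\mc N$ we have $\iota_b(A^a\tau_a)\equiv(N+1)\tau_b$. Since $\iota_bN=(N+1)\iota_b$, the element $\varphi'=-N^{-1}(A^a\tau_a)$ satisfies
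\be
\iota_b\varphi'\equiv-\tau_b\,,\qquad \pi\varphi'=N^{-1}N\Phi\,.
\ee
The difference $\Phi-\pi\varphi'$ lies in $I$ and is independent of $A$. Add to $\varphi'$ an $A$-independent preimage of it. The result $\varphi$ satisfies $\pi\varphi=\Phi$ and $\tau_b\equiv-\iota_b\varphi$.

Finally, $\widetilde{\mc N}$ is preserved by $\DD$ and by the contractions, so we may substitute this expression for $\tau$ in \eqref{E0}. On $\mc C$ we have $[\Delta_2,\iota_1]=-\iota_{12}$. Therefore
\be
\mc E^0\equiv-\iota_1\DD\iota_2\varphi+\Delta_2\iota_1\varphi+\iota_{12}\varphi
=\iota_1\iota_2\DD\varphi\mod\widetilde{\mc N}\,,
\ee
and \eqref{EN} gives (iii).
\end{proof}

\begin{rmk}\label{coh}
Conditions (i) and (ii) do not involve the fluxes. Given (ii), condition (iii) is unchanged under $\varphi\to\varphi+\DD\beta$. Hence closability depends on $R$ and $H$ only through the class $[\Phi]\in\HH^{n+2}(I,\dd)$. A change of representative corresponds to the field redefinition $p\to p+\beta$.
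\end{rmk}

\section{The basic polycurvature class}\label{sec6}

We now locate the basic polycurvature in condition (iii). For $c\in\mc C$, let $\pr(c)$ be the coefficient of $F^\kappa f^\nu$ in the expansion of $c$ in $F,G,f,g$. It is a section of $\wedge E^\ast\otimes T^\ast M\otimes T^\ast M$. By \eqref{T}, every preimage of $\Phi$ agrees modulo $I\mc C$ with $\varphi_0=f^\mu\mc T_\mu+g^a\iota_aR$.

\begin{defn}
The \textbf{basic polycurvature} of a lift $\DD$ is $\mc S=\pr(\DD\varphi_0)$.
\end{defn}

From \eqref{dalpha}, \eqref{D1} and \eqref{D2} we get
\be\label{S}
\mc S_{\kappa\nu}=\nabla_\kappa\mc T_\nu+K^a_{b\kappa\nu}A^b\iota_aR\,,
\ee
where from now on $\nabla$ acts on tangent indices through $\gamma$. Suppose that $E=T^\ast M$ and that $\omega$ is dual to $\gamma$, with Riemann tensor $\mc R^\sigma{}_{\nu\kappa\lambda}$. The first Bianchi identity shows that
\be
K^a_{b\kappa\nu}A^b\iota_a=-\mc R^\sigma{}_{\nu\kappa\lambda}A_\sigma\frac{\partial}{\partial A_\lambda}
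\ee
is an admissible choice of $K$. For this choice \eqref{S} is the tensor computed in Section 6 of \cite{CKS}.

When (i) holds, $TM$ is a representation of $E$ through the basic connection. Let $\bar\dd$ be the differential on $E$-cochains with values in $T^\ast M\otimes T^\ast M$.

\begin{thm}\label{class}
Assume (i) and (ii). If $c\in\mc C$ satisfies $\DD c\in I\mc C$, then $\pr(\DD c)$ is $\bar\dd$-closed, and its class depends only on the class of $\pi c$ in $\HH(I/I^2)$. In particular the basic polycurvature defines a class
\be
[\mc S]\in\HH^{n+1}(E;T^\ast M\otimes T^\ast M)\,.
\ee
This class vanishes whenever (iii) can be satisfied for the given lift.
\end{thm}

\begin{proof}
By (ii), $\iota_e\DD^2f$ and $\iota_e\iota_{e'}\DD^2g$ lie in $\mc N$. They have degree $2$, so they vanish. Since $\pr(\DD^2f)$ is linear and $\pr(\DD^2g)$ is quadratic in $A$, both are zero. Together with $\mc N\subset I\mc C$, this gives
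\be\label{prN}
\pr(\mc N)=0\,.
\ee
The quotient $I\mc C/I^2\mc C$ is spanned over $\Gamma(\wedge E^\ast)$ by the monomials $Ff,Gf,Fg,Gg$. When $S^\nabla=0$, equations \eqref{B1}, \eqref{B2}, \eqref{D1} and \eqref{D2} show that the last three types span a subcomplex. They also show that $F$ and $f$ transform by the basic connection modulo this subcomplex. Hence $\pr\,\DD=\bar\dd\,\pr$ on $I\mc C$.

It follows that $\bar\dd\,\pr(\DD c)=\pr(\DD^2c)=0$. Another element with the same class in $\HH(I/I^2)$ has the form $c+\DD\beta+c'$ with $c'\in I\mc C$. This replacement changes $\pr(\DD c)$ by $\bar\dd\,\pr(c')$. Finally, (iii) and \eqref{prN} give $\iota_e\iota_{e'}\pr(\DD\varphi)=0$. Since $\pr(\DD\varphi)$ has degree $n+1\ge2$ in $A$, it vanishes, and it represents $[\mc S]$.
\end{proof}

The class is easy to compute in the following situation. Let $\eta_j$ be closed 1-forms on $M$ with $\rho^\ast\eta_j=0$, and let $w^j\in W$ satisfy $\dd w^j\in I^2$. Put $\hat\eta_j=(\eta_j)_\mu f^\mu$. By \eqref{D1}, $\DD\hat\eta_j=\nabla_\kappa(\eta_j)_\nu F^\kappa f^\nu$, so $\nabla\eta_j$ is an $E$-invariant tensor. Applying the theorem to $c=\sum\hat\eta_jw^j$ gives
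\be\label{eta}
[\Phi]=\Big[\sum_j\eta_jw^j\Big]\ \text{in}\ \HH(I/I^2)
\quad\Longrightarrow\quad
[\mc S]=\Big[\sum_j(\nabla\eta_j)\,w^j_0\Big]\,,
\ee
where $w^j_0$ is the image of $w^j$ in $W/I$.

Equation \eqref{prN} also restricts the Poisson structure, whatever the fluxes.

\begin{prop}\label{zero}
If $M$ is connected and $\Pi\not\equiv0$ vanishes at some point together with its first derivatives, then no twisted R-Poisson sigma model on $(M,\Pi)$ is closable.
\end{prop}

\begin{proof}
Apply $\DD$ to \eqref{D1} and collect the terms of type $AFf$. One of them is $-\partial_\kappa\bar\Gamma^\mu_{b\nu}F^\kappa A^bf^\nu$. Each of the others contains an undifferentiated factor $\rho$ or $\bar\Gamma$. Thus $\pr(\DD^2f)=0$, together with $\partial_\nu\rho^\mu_b=\rho^\mu_a\omega^a_{\nu b}-\bar\Gamma^\mu_{b\nu}$, gives a homogeneous linear ordinary differential equation for $(\rho,\bar\Gamma)$ along every path. A solution that vanishes at one point vanishes everywhere.
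\end{proof}

\section{Closable models \& Chern-Simons forms}\label{sec7}

\subsection{Restriction to the isotropy}\label{sec71}

Let $\mf h$ be a subalgebra of the isotropy Lie algebra $\ker\rho_x$ at a point $x$. By \eqref{compat}, $R|_{\mf h}$ is a cocycle. Regard $\mf h$ as a Lie algebroid over a point. It has the unique lift
\be
\DD g^a=-C^a_{bc}A^bg^c\,,\qquad \DD^2g^a=-C^a_{bc}G^bg^c\,.
\ee
Set $X=x$ and $F=f=0$, and restrict $A,G,g$ to $\mf h$. By \eqref{D1} and \eqref{D2}, this map intertwines any lift for $E$ with the lift for $\mf h$. It also commutes with $\pi$ and with contractions along $\mf h$. Therefore, \emph{if the model is closable, then (iii) can be satisfied for $\mf h$ with $\Phi=\dd(R|_{\mf h})$.}

For a semisimple Lie algebra $\mf h$ we use the following classical facts.
\begin{itemize}
\item[(a)] The cohomology $\HH(\mf h)$ is the exterior algebra on the space $\mc P$ of primitive classes. There are cocycles $\theta_i$ representing a basis of $\mc P$ and Chern-Simons elements $c_i\in W$ with $c_i\equiv\theta_i$ modulo $I$ and $\dd c_i=q_i(G)$. The $q_i$ are free generators of the invariant polynomials, homogeneous of degrees $m_i\ge2$ \cite{GHV}.
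\item[(b)] For a finite-dimensional module $V$ one has $\HH(\mf h;V)=\HH(\mf h)\otimes V^{\mf h}$. In particular $\HH^1(\mf h;V)=0$ \cite{GHV}.
\item[(c)] The invariant polynomial 1-forms on $\mf h$ are a free module over $\mathbb R[q]$, with basis the differentials of the $q_i$ \cite{Kostant}.
\end{itemize}
We put $\hat q_i=m_i^{-1}g^a\,\partial q_i/\partial G^a$, so that $\DD\hat q_i=0$ and $\pi\hat q_i=q_i$.

\begin{lem}\label{iso}
Suppose that the model is closable and let $\mf h\subset\ker\rho_x$ be a subalgebra.
\begin{enumerate}
\item If $\mf h$ is abelian and $n\ge3$, then $R|_{\mf h}=0$.
\item If $\mf h$ is semisimple, then $[R|_{\mf h}]\in\mc P\oplus\wedge^2\mc P$.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $\mf h$, with $\pi\varphi=\dd R$ and $\varphi$ satisfying (iii).

In the abelian case $\DD=G^a\iota_a$ and $\mc N=0$. The part of $\DD\varphi$ linear in $G$ is $G^bg^a\iota_b\iota_aR$. It has degree $n-1\ge2$ in $A$, so it vanishes by (iii). Hence $R=0$.

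In the semisimple case consider the complex $\overline{\mc C}=\mc C/\mc N=\wedge\mf h^\ast\otimes\mc M$. Here $\mc M$ consists of the polynomials in $G,g$ that are linear in $g$, modulo multiples of $C^a_{bc}G^bg^c$. The differential is $\DD=\dd_{\rm CE}+G^a\iota_a$, where $\dd_{\rm CE}$ is the Chevalley-Eilenberg differential with values in $\mc M$. By (c) and complete reducibility, the $\hat q_i$ generate $\mc M^{\mf h}$ over $\mathbb R[q]$. They do so freely. Indeed, restricting $G,g$ to a Cartan subalgebra annihilates the relations, and there the $q_i$ remain algebraically independent.

We first compute the cohomology of $\overline{\mc C}$. Consider the chain map
\be
\wedge[c]\otimes\mathbb R[q]\otimes\mathrm{span}(\hat q_i)\longrightarrow\overline{\mc C}\,.
\ee
Filter the target by the degree in $G,g$. Filter the source by giving $c_i$ weight $0$ and $q_i,\hat q_i$ weight $m_i$. The associated graded map is the inclusion of $\wedge[\theta]\otimes\mc M^{\mf h}$ in $(\wedge\mf h^\ast\otimes\mc M,\dd_{\rm CE})$, which is a quasi-isomorphism by (a) and (b). The filtrations are finite in each degree, and $\wedge[c]\otimes\mathbb R[q]$ has cohomology $\mathbb R$. Hence the $\hat q_i$ span $\HH(\overline{\mc C})$ over $\mathbb R$.

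Now let $\nu$ be the image of $\DD\varphi$ in $\overline{\mc C}$. By (iii) it is at most linear in $A$. Since $G$ and $g$ are even, it is homogeneous in $A$, of degree $0$ or $1$. Thus $\DD\nu=0$ implies $\dd_{\rm CE}\nu=0$. Moreover $\nu$ takes values in $\mc M_0=\ker(\pi|_{\mc M})$.

If the degree is $1$, then (b) gives $\nu=\dd_{\rm CE}\mu=\DD\mu$ with $\mu\in\mc M_0$, and $\pi\mu=0$. If the degree is $0$, then $\nu=\sum r_i(q)\hat q_i$ with $\sum r_iq_i=0$. Exactness of the Koszul complex of $\mathbb R[q]$ gives $\nu=\sum_{i<j}r_{ij}(q)(\hat q_iq_j-\hat q_jq_i)$. Therefore $\nu=\DD\mu$ with
\be\label{mu}
\mu=\sum_{i<j}r_{ij}(q)\,(\hat q_ic_j-\hat q_jc_i)\,,\qquad
\pi\mu=\dd\sum_{i<j}r_{ij}(q)\,c_ic_j\,.
\ee
Set $r_{ij}=0$ in the first case. In both cases $\varphi-\mu$ is closed in $\overline{\mc C}$, so it equals $\sum a_i\hat q_i+\DD\beta$ with constants $a_i$. Applying $\pi$ shows that
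\be
R-\sum_ia_ic_i-\sum_{i<j}r_{ij}(q)\,c_ic_j-\pi\beta
\ee
is closed. It is exact because the Weil algebra of $\mf h$ is acyclic. Reducing modulo $I$ gives $[R]=\sum a_i[\theta_i]+\sum r_{ij}(0)[\theta_i\theta_j]$.
\end{proof}

\subsection{Local classification}\label{sec72}

Let $E=T^\ast M$ for a Poisson manifold and let $\mf g$ be the isotropy Lie algebra at $x$. Suppose that $\mf g$ is compact semisimple, or that $x$ is a regular point, in which case $\mf g$ is abelian. By Weinstein's splitting theorem \cite{Weinstein} and, in the first case, Conn's linearization theorem \cite{Conn}, $x$ has arbitrarily small neighbourhoods of the form $U=B\times B'$. Here $B$ is a ball in symplectic $\mathbb R^{2k}$ and $B'$ is an invariant ball about the origin of $\mf g^\ast$ with its linear Poisson structure.

In the coordinate frame, $E|_U$ is the action Lie algebroid of $\mathbb R^{2k}\oplus\mf g$, and its anchor is affine. Choose $\omega=\gamma=t=K=L=0$. Then $S^\nabla=0$ and
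\be\label{std}
\DD^2f^\mu=\partial_\nu\rho^\mu_b\,(G^bf^\nu-F^\nu g^b)\,,\qquad\DD^2g^a=-C^a_{bc}G^bg^c\,.
\ee
These do not contain $A$, so (i) and (ii) hold. We call this the standard lift.

On $U$ write $H=\dd\beta_H$ and define the Poisson cocycle $\widehat R=R+\rho^\ast\beta_H$. Its class is independent of $\beta_H$, and we call it the \emph{flux class}. If $w\in W$ reduces modulo $I$ to any representative of the flux class, then
\be\label{rep}
[\Phi]=[\dd w]\quad\text{in}\ \HH(I)\,.
\ee
Indeed, $\Phi=\dd(R+\beta_H)$, and $R+\beta_H-w$ lies in $I+\dd W$.

For compact semisimple $\mf g$ the Poisson cohomology of $U$ is $\mathrm{Cas}(U)\otimes\HH(\mf g)$, where $\mathrm{Cas}(U)$ denotes the Casimir functions. This follows from the Poincar\'e lemma along $B$ and the corresponding result of Ginzburg and Weinstein for $\mf g^\ast$ \cite{GW}, whose averaging argument applies to invariant balls. Thus
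\be\label{flux}
[\widehat R]=\sum_{\mathbf j}h_{\mathbf j}\,[\theta^{\mathbf j}]\,,\qquad h_{\mathbf j}\in\mathrm{Cas}(U)\,,
\ee
where $\theta^{\mathbf j}=\theta_{j_1}\cdots\theta_{j_l}$, $j_1<\dots<j_l$, runs over the monomials of degree $n+1$.

\begin{thm}\label{ss}
Let $\mf g$ be compact semisimple. The twisted R-Poisson sigma model with target $U$ is closable if and only if
\be\label{answer}
[\widehat R]=\sum_ia_i[\theta_i]+\sum_{i<j}a_{ij}[\theta_i\theta_j]
\ee
with constants $a_i,a_{ij}$. The same holds for the target $\mf g^\ast$.
\end{thm}

Only the first sum occurs for odd $n+1$ and only the second for even $n+1$. By Remark \ref{coh} and \eqref{rep}, a shift of $Y$ and $Z$ then turns the flux terms of the action into $\int(\sum a_ic_i+\sum a_{ij}c_ic_j)$.

\begin{proof}
Assume \eqref{answer}. By \eqref{rep} we may replace $\Phi$ with $\dd(\sum a_ic_i+\sum a_{ij}c_ic_j)$. For the standard lift take
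\be
\varphi=\sum_ia_i\hat q_i+\sum_{i<j}a_{ij}(\hat q_ic_j-\hat q_jc_i)\,.
\ee
Then $\DD\varphi=\sum a_{ij}(\hat q_iq_j-\hat q_jq_i)$ does not contain $A$, so (iii) holds.

Conversely, let $(\nabla,\DD,\varphi)$ be any data satisfying (i)--(iii). They need not be standard. The algebra $W$ and the ideal $I$ do not depend on the connection, so the products $c^{\mathbf j}=c_{j_1}\cdots c_{j_l}$ are still available, and $\dd c^{\mathbf j}\in I^2$. By \eqref{rep}, $[\Phi]=[\sum\dd h_{\mathbf j}\,c^{\mathbf j}]$ in $\HH(I/I^2)$. Theorem \ref{class} and \eqref{eta} give
\be\label{exact}
\sum_{\mathbf j}(\nabla\dd h_{\mathbf j})\,\theta^{\mathbf j}=\bar\dd m
\ee
for some cochain $m$, and each $\nabla\dd h_{\mathbf j}$ is invariant.

Restrict \eqref{exact} to the constant sections $\mf g\subset\Gamma(E|_U)$. They act on the bundle $T^\ast U\otimes T^\ast U$ through the flat basic connection, by linear vector fields that cover complete vector fields on $U$. This action integrates to the simply connected group of $\mf g$, which is compact. Averaging the values of $m$ over the group, we may assume that they are invariant. The classes $[\theta^{\mathbf j}]$ are linearly independent in $\HH(\mf g)$, so $\nabla\dd h_{\mathbf j}=0$.

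The function $h_{\mathbf j}$ is constant along $B$, and $\mf g^\ast$ has no nonzero invariant linear function. Hence $\dd h_{\mathbf j}$ vanishes at $x$. Being parallel, it vanishes on all of $U$. Thus the $h_{\mathbf j}$ are constants, and \eqref{flux} equals the class of $\widehat R|_{\mf g}=R|_{\mf g}$ at $x$. Lemma \ref{iso} now gives \eqref{answer}. The proof is the same for $U=\mf g^\ast$.
\end{proof}

\begin{exa}\label{ex}
On $\mf{su}(3)^\ast$ the primitive classes have degrees $3$ and $5$. The eight-dimensional model whose flux is their product is closable. In five dimensions, the flux $h\theta$ with $\theta$ primitive gives a closable model only if the Casimir function $h$ is constant.

Now let $\mf g$ be the sum of three copies of $\mf{su}(2)$, and take $n+1=9$, $H=0$ and $R=\theta_1\theta_2\theta_3$ on $\mf g^\ast$. For the flat connection the basic curvature, the polytorsion and the basic polycurvature all vanish identically. Nevertheless the model is not closable. For the representative $\dd(c_1c_2c_3)$ and
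\be
\varphi=\hat q_1c_2c_3-\hat q_2c_1c_3+\hat q_3c_1c_2\,,
\ee
the defect \eqref{Ep} is cubic in the field equation $G$. So the linear terms of the defect can be removed while the defect itself cannot, even though there is no Wess-Zumino term.
\end{exa}

\begin{prop}\label{reg}
Let $n\ge3$ and let $x$ be a regular point. The model with target $U$ is closable if and only if $R$ vanishes on $\wedge^{n+1}\ker\Pi$ throughout $U$.
\end{prop}

\begin{proof}
Necessity is the first part of Lemma \ref{iso}. For sufficiency, the Poincar\'e lemma along $B$ shows that a Poisson cohomology class on $U$ is determined by its restriction to $\ker\Pi$. On $\ker\Pi$ one has $\widehat R=R$. Thus the flux class is zero, and by \eqref{rep} we may take $\varphi=0$ with the standard lift.
\end{proof}

Regular points are dense in any Poisson manifold. For $n\ge3$ this condition is therefore necessary on a dense open subset of every target.

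\subsection{Global obstructions}\label{sec73}

\begin{prop}\label{symp}
A twisted R-Poisson sigma model on a symplectic manifold is closable if and only if $TM$ admits a flat connection, independently of $R$ and $H$.
\end{prop}

\begin{proof}
Identify $E$ with $TM$ through the anchor. If (i) holds, the basic connection is flat.

Conversely, let $\overline\nabla$ be flat. It is the basic connection of $\nabla_ve=\overline\nabla_ev-[e,v]$. Use local $\overline\nabla$-parallel coframes $e^a$, which have constant transition functions, and write $\dd e^a=\frac12T^a_{bc}e^be^c$. Then \eqref{B1} becomes $\dd F^a=\frac12T^a_{bc}F^bF^c-G^a$. It follows that $\dd G^a$ is at most linear in $A$, so $S^\nabla=0$ by \eqref{B2}. The elements $f^a$ and $\tilde g^a=\frac12T^a_{bc}F^bf^c-g^a$ form a basis of $\mc C$. The rule $\DD f^a=\tilde g^a$, $\DD\tilde g^a=0$ defines a global lift with $\DD^2=0$.

The algebra $W$ is locally free over $\Omega^\bullet(M)$ on $F^a,\dd F^a$. The commutator of $\dd$ with the global derivation $F^a\partial/\partial(\dd F^a)$ counts these generators, so $I$ is acyclic. By Remark \ref{coh} we may take $\varphi=0$.
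\end{proof}

For example, the torus is the only closed symplectic surface whose models are closable, by Milnor's theorem on flat plane bundles \cite{Milnor}. In our last example the obstruction comes from the Wess-Zumino term alone.

\begin{prop}\label{wz}
Let $M=T^\ast S^{n+1}\times S^1$, with the Poisson structure of the first factor. Let $R=0$ and $H=\eta\wedge v$, where $\eta\not\equiv0$ is a 1-form on $S^1$ and $v$ is the pullback of a volume form of the sphere. The model is closable near every point. It is closable on $M$ if and only if $\eta$ has no zeros.
\end{prop}

\begin{proof}
Every point is regular and $R=0$. Local closability follows from the sufficiency argument of Proposition \ref{reg}, which is valid for all $n\ge2$.

If the model is closable on $M$, then \eqref{eta} shows that $(\nabla\eta)\,\rho^\ast v$ is exact. Restrict to a leaf $T^\ast S^{n+1}$ and to its tangent Lie algebroid, which is a subalgebroid of $E$. The leaf is simply connected, so the flat coefficient bundle is trivial, and $\nabla\eta$ is a constant section of it. Since $[v]\ne0$, this section vanishes. Thus $\eta$ is parallel on $M$ and has no zeros.

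Conversely, the tangent bundle of $T^\ast S^{n+1}$ is the pullback of a stably trivial bundle of rank $2n+2$ on $S^{n+1}$, so it is trivial. On this factor use the lift of Proposition \ref{symp}. On $S^1$ use local coordinates $s$ with $\dd s=\eta$ and set $\DD f=\DD g=0$. The product lift has $\DD^2=0$, and $\varphi=\hat\eta\,v$ satisfies $\DD\varphi=0$.
\end{proof}

\section{Conclusions and outlook}\label{sec8}

We have given an exact criterion for the off-shell closure of twisted R-Poisson sigma models and of their Lie algebroid generalizations. It assigns a definite role to the tensors of \cite{CKS}. The basic curvature must vanish for some connection. The basic polycurvature must be exact for a suitable lift of the differential. These conditions are not sufficient, as Example \ref{ex} shows, and the remaining ones are contained in Theorem \ref{main}. The cases in which we solved the criterion are collected in Table \ref{table}.

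\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|>{\raggedright\arraybackslash}p{5.2cm}|>{\raggedright\arraybackslash}p{6.6cm}|c|}
\hline
Target & Closable if and only if & Result\\ \hline
Near a point with compact semisimple isotropy & the flux class is a constant element of $\mc P\oplus\wedge^2\mc P$ & \ref{ss}\\ \hline
Near a regular point, $n\ge3$ & $R$ vanishes on $\wedge^{n+1}\ker\Pi$ & \ref{reg}\\ \hline
Connected, $\Pi\not\equiv0$ with a zero of order at least two & never & \ref{zero}\\ \hline
Symplectic & $TM$ has a flat connection & \ref{symp}\\ \hline
$T^\ast S^{n+1}\times S^1$ with $R=0$, $H=\eta\wedge v\not\equiv0$ & $\eta$ has no zeros & \ref{wz}\\ \hline
\end{tabular}
\caption{Off-shell closure of twisted R-Poisson sigma models in $n+1$ dimensions.}\label{table}
\end{table}

The criterion is formulated in terms of an off-shell extension of the coadjoint representation up to homotopy. It thus realises, for the gauge algebra, the link between such representations and the BRST structure that was anticipated in \cite{CKS}.

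Several questions are not addressed here. In three dimensions one should also allow generators that mix $A$ and $Y$, which leads to connections on the full twisted Courant algebroid of \cite{CIJ}. We have not classified the closable fluxes at singular points whose isotropy has a centre. Finally, closure concerns only the vertices with two antifields of classical fields. It would be interesting to find the analogous obstructions for the higher vertices, and with them the least degree in antifields that the master action can have.

\end{document}
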